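\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dv}{\operatorname{div}_{\rho}}

\title[The gap theorem for self-shrinkers]{A short proof of the Cheng--Wei gap theorem for self-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent Cheng and Wei proved that a complete self-shrinker in $\R^{n+1}$ with polynomial volume growth is a hyperplane, a round sphere or a round cylinder whenever the squared norm $S$ of its second fundamental form is a constant not exceeding $\frac{10}{7}$. We give a short proof, which works in the slightly larger range $S<\frac{35}{24}$. It combines one divergence identity for the mean curvature with the classical pointwise estimates of Peng and Terng.
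\end{abstract}

\maketitle

\section{Introduction}

An immersed hypersurface $X:M\to\R^{n+1}$ is a \emph{self-shrinker} when its mean curvature vector $\mathbf H$ and the normal part $X^N$ of its position vector are related by
$$
\mathbf H=-X^N .
$$
Such hypersurfaces move by homotheties under the mean curvature flow and model its singularities. Throughout, $M$ is connected and has no boundary, and $S$ is the squared norm of the second fundamental form. \emph{Polynomial volume growth} means that $\operatorname{Vol}\{p\in M:|X(p)|\le r\}\le Cr^d$ for some constants $C,d$ and all $r\ge1$.

The closed self-shrinking curves were determined by Abresch and Langer \cite{AL}. In higher dimensions, the work of Huisken \cite{H} and of Colding and Minicozzi \cite{CM} shows that hyperplanes, round spheres and round cylinders are the only complete embedded mean convex examples with polynomial volume growth.

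These examples have $S=0$ or $S=1$, and they can also be recognized from the size of $S$. Under polynomial volume growth, Le and Sesum \cite{LS} treated the case $S<1$, Cao and Li \cite{CL} the case $S\le1$, and Ding and Xin \cite{DX} the case $1\le S\le1.022$. For constant $S$, Cheng and Wei \cite{CW} reached $S\le\frac{10}{7}$. Their proof applies the drift Laplacian to a family of polynomials in the principal curvatures, and raises the lower bound for $S$ in three stages, each with its own parameters and cases.

More recently, Cheng, Li and Wei \cite{CLW1} refined that method to cover constant $S\le\frac85$, with no growth hypothesis. It is reported in \cite{LZ2} that P.~Cheng and T.~Li also removed the growth hypothesis from \cite{CW}; we have not seen their paper. No bound on the constant $S$ is needed when $n=2$ \cite{DX} or $n=3$ \cite{FY,GZ}. For properly \emph{embedded} self-shrinkers, Li and Zhao \cite{LZ1} obtained rigidity under $S<\frac32$ from an eigenvalue estimate which depends on embeddedness.

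The purpose of this note is to give a short proof of the theorem of Cheng and Wei, for immersions and in every dimension.

\begin{theorem}\label{main}
Let $X:M\to\R^{n+1}$ be an $n$-dimensional complete self-shrinker with polynomial volume growth. Suppose that $S$ is constant and
$$
S<\frac{35}{24},
$$
as is the case if $S\le\frac{10}{7}$. Then, up to a rotation, $X$ is a Riemannian covering of one of the following:

$(1)$ the hyperplane $\R^n$,

$(2)$ a cylinder $\R^{n-m}\times S^m(\sqrt m)$ with $1\le m\le n-1$,

$(3)$ the sphere $S^n(\sqrt n)$.
\end{theorem}

Thus $X$ is an isometry onto the model, except that an immersion may run several times around a factor $S^1$. The word ``isometric'' in \cite{CW} has to be read with the same proviso.

The proof compares two estimates for the function
$f=\sum_i\lambda_i^4-\frac1S(\sum_i\lambda_i^3)^2$, where the $\lambda_i$ are the principal curvatures. If $S>1$, then a weighted average of $f$ is at least $4(S-1)(2-S)$ by Lemma \ref{lower}, while $f\le\frac4{15}(S-1)(9S-5)$ everywhere by Lemma \ref{upper}. Together these force $S\ge\frac{35}{24}$.

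The ingredients of the upper bound are not new. They go back to the work of Peng and Terng \cite{PT1,PT2} on minimal hypersurfaces of spheres, and were carried over to self-shrinkers in \cite{DX,CW}; we include their proofs. Our contribution is the lower bound, and the observation that it replaces all the remaining estimates of \cite{CW}. The closest precedents known to us are the following. Zhao \cite{Z} used the fact that the mean curvature is an eigenfunction with eigenvalue $S-1$, in the compact embedded case. Cheng, Li and Wei \cite{CLW2} used the Hessian of the mean curvature, and a weighted divergence identity, under the extra assumption that $\sum_i\lambda_i^3$ is constant.

\section{Preliminaries}

This section fixes notation and derives the standard identities that we need (compare \cite{CM,DX,CW}). Take a local orthonormal frame $e_1,\dots,e_n$ on $M$ and a local unit normal $e_{n+1}$. Let $h=(h_{ij})$ be the second fundamental form, so that the Euclidean derivative of $e_{n+1}$ along $e_i$ is $-\sum_jh_{ij}e_j$, and put
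$$
H=\sum_ih_{ii},\qquad S=\sum_{i,j}h_{ij}^2,\qquad x_i=\langle X,e_i\rangle .
$$
The self-shrinker equation reads $H=-\langle X,e_{n+1}\rangle$. Additional indices denote covariant derivatives; for instance $h_{ijkl}=\nabla_l\nabla_kh_{ij}$. Whenever the $\lambda_i$ appear, the frame is chosen so that $h_{ij}=\lambda_i\delta_{ij}$ at the point in question. We write $h^2$ for the matrix square of $h$.

By the Codazzi equation, $h_{ijk}$ is totally symmetric. The Gauss equation and the Ricci identity are
\begin{gather}
R_{ijkl}=h_{ik}h_{jl}-h_{il}h_{jk},\label{gauss}\\
h_{ijkl}-h_{ijlk}=\sum_m(h_{mj}R_{mikl}+h_{im}R_{mjkl}).\label{ricci}
\end{gather}
Differentiating $x_i$ and the self-shrinker equation gives
\begin{equation}\label{first}
x_{ij}=\delta_{ij}-Hh_{ij},\qquad H_i=\sum_kh_{ik}x_k .
\end{equation}
One more differentiation gives
\begin{equation}\label{hess}
\nabla^2H=K+h-Hh^2,\qquad\text{where}\quad K_{ij}=\sum_kh_{ijk}x_k .
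\end{equation}

Let $\rho=e^{-|X|^2/2}$. The weighted divergence of a vector field $Z$ and the drift Laplacian of \cite{CM} are
$$
\dv Z=\rho^{-1}\operatorname{div}(\rho Z)=\sum_j(\nabla_j-x_j)Z_j,
\qquad
\cL=\Delta-\sum_jx_j\nabla_j .
$$
Contracting \eqref{ricci} and using \eqref{gauss} yields Simons' identity $\Delta h=\nabla^2H+Hh^2-Sh$. By \eqref{hess}, this identity and its trace become
\begin{equation}\label{simons}
\cL h=(1-S)h,\qquad \cL H=(1-S)H .
\end{equation}

\emph{For the rest of the paper $S$ is constant.} The equations $\nabla S=0$ and $\cL S=0$ then say that
\begin{equation}\label{const}
\sum_{i,j}h_{ij}h_{ijk}=0\quad\text{for all }k,\qquad |\nabla h|^2=S(S-1).
\end{equation}
In particular $\langle K,h\rangle=0$. Finally, set
$$
A=\sum_{i,j,k}\lambda_i^2h_{ijk}^2,\qquad B=\sum_{i,j,k}\lambda_i\lambda_jh_{ijk}^2 .
$$

\begin{lemma}\label{second}
On a self-shrinker with constant $S$,
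$$
|\nabla^2h|^2=S(S-1)(S-2)+3(A-2B).
$$
\end{lemma}

\begin{proof}
Apply $\nabla_l-x_l$ to \eqref{ricci} and sum over $l$. The resulting terms $h_{ijlkl}-x_lh_{ijlk}$ are rewritten by means of the Ricci identity for $\nabla h$ and the product rule:
\begin{gather*}
h_{ijlkl}=h_{ijllk}+\sum_m(h_{mjl}R_{mikl}+h_{iml}R_{mjkl}+h_{ijm}R_{mlkl}),\\
\sum_l(h_{ijllk}-x_lh_{ijlk})=\nabla_k\cL h_{ij}+\sum_mx_{mk}h_{ijm}.
\end{gather*}
By \eqref{gauss} and \eqref{first}, $x_{mk}+\sum_lR_{mlkl}=(1-\lambda_k^2)\delta_{mk}$. Using also \eqref{simons}, we obtain
\begin{equation}\label{Lnabla}
\begin{aligned}
\cL h_{ijk}={}&(2-S-\lambda_k^2)h_{ijk}+2\sum_{l,m}(h_{mjl}R_{mikl}+h_{iml}R_{mjkl})\\
&+\lambda_jD_{jik}+\lambda_iD_{ijk},
\end{aligned}
\end{equation}
where $D_{ijk}=\sum_l(\nabla_l-x_l)R_{ijkl}$. Since $\sum_l(\nabla_l-x_l)h_{il}=0$ by \eqref{first}, the Gauss equation gives $D_{ijk}=(\lambda_j-\lambda_i)h_{ijk}$. Together with \eqref{const}, it also gives
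$$
\sum_{i,j,k,l,m}h_{ijk}h_{mjl}R_{mikl}=B-\sum_j\Bigl(\sum_i\lambda_ih_{iij}\Bigr)^2=B .
$$
Multiplying \eqref{Lnabla} by $h_{ijk}$ and summing, we therefore find
$$
\langle\nabla h,\cL\nabla h\rangle=(2-S)|\nabla h|^2-A+4B+2(B-A).
$$
The left side equals $-|\nabla^2h|^2$, because $|\nabla h|^2=S(S-1)$ is constant.
\end{proof}

\section{Two estimates}

Assume in this section that the constant $S$ is greater than $1$. With $f_k=\sum_i\lambda_i^k$, let
$$
w=h^2-\frac{f_3}{S}\,h,\qquad f=|w|^2=f_4-\frac{f_3^2}{S}.
$$
Thus $w$ is the component of $h^2$ orthogonal to $h$. We first bound $f$ from below, on average.

\begin{lemma}\label{lower}
If $M$ is complete and has polynomial volume growth, then
$$
\int_MfH^2\rho\,dv\ \ge\ 4(S-1)(2-S)\int_MH^2\rho\,dv .
$$
\end{lemma}

\begin{proof}
By the symmetry of $h_{ijk}$ and by \eqref{first}, \eqref{simons} and \eqref{const},
\begin{align*}
\sum_j(\nabla_j-x_j)K_{ij}
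&=\sum_kx_k\,\cL h_{ik}+\sum_{j,k}h_{ijk}(\delta_{jk}-Hh_{jk})\\
&=(1-S)H_i+H_i=(2-S)H_i .
\end{align*}
Since $\langle K,h\rangle=0$, formula \eqref{hess} gives $\langle K,\nabla^2H\rangle=|K|^2-H\langle K,w\rangle$. Hence
$$
\dv(K\nabla H)=(2-S)|\nabla H|^2+|K|^2-H\langle K,w\rangle .
$$
Also $\dv(H\nabla H)=|\nabla H|^2-(S-1)H^2$ by \eqref{simons}. Completing the square, we see that the vector field $Z=K\nabla H-(2-S)H\nabla H$ satisfies
\begin{equation}\label{key}
\dv Z=\Bigl|K-\frac H2\,w\Bigr|^2+\Bigl((S-1)(2-S)-\frac f4\Bigr)H^2 .
\end{equation}

It remains to show that $\int_M(\dv Z)\rho\,dv=0$. Reversing the normal changes the signs of both $K$ and $H$, so $Z$ is globally defined. The tensors $h$ and $\nabla h$ have constant norm, so $|Z|+|\dv Z|\le C(1+|X|^2)$. By polynomial volume growth, this bound is integrable against $\rho\,dv$. By completeness there are compactly supported Lipschitz functions $0\le\eta_r\le1$ with $|\nabla\eta_r|\le1/r$ and $\eta_r\to1$ as $r\to\infty$. Dominated convergence now gives
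\begin{align*}
\int_M(\dv Z)\rho\,dv&=\lim_{r\to\infty}\int_M\eta_r(\dv Z)\rho\,dv\\
&=-\lim_{r\to\infty}\int_M\langle\nabla\eta_r,Z\rangle\rho\,dv=0 .\qedhere
\end{align*}
\end{proof}

Next we bound $f$ from above, following Peng and Terng.

\begin{lemma}\label{upper}
At every point of $M$,
$$
f\le\frac4{15}(S-1)(9S-5).
$$
\end{lemma}

\begin{proof}
For $i\ne j$ the three components $h_{iijj}$, $h_{ijij}$, $h_{jiij}$ are equal, and \eqref{gauss} and \eqref{ricci} give $h_{iijj}-h_{jjii}=\lambda_i\lambda_j(\lambda_i-\lambda_j)$. Therefore
\begin{equation}\label{comm}
\begin{aligned}
|\nabla^2h|^2&\ge3\sum_{i<j}(h_{iijj}^2+h_{jjii}^2)
\ge\frac32\sum_{i<j}\lambda_i^2\lambda_j^2(\lambda_i-\lambda_j)^2\\
&=\frac32(Sf_4-f_3^2)=\frac32Sf .
\end{aligned}
\end{equation}
By the symmetry of $h_{ijk}$ we can write $3(A-2B)=\sum_{i,j,k}q_{ijk}h_{ijk}^2$, with the symmetric coefficients
$$
q_{ijk}=2(\lambda_i^2+\lambda_j^2+\lambda_k^2)-(\lambda_i+\lambda_j+\lambda_k)^2 .
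$$
If $i,j,k$ are distinct, then $q_{ijk}\le2S$. Moreover $q_{iii}=-3\lambda_i^2\le0$, and for $i\ne k$,
$$
q_{iik}=\lambda_k^2-4\lambda_i\lambda_k
=\frac{13}5(\lambda_i^2+\lambda_k^2)-\frac{\lambda_i^2+(5\lambda_i+4\lambda_k)^2}{10}\le\frac{13}5S .
$$
Thus $3(A-2B)\le\frac{13}5S|\nabla h|^2$. Inserting this and \eqref{comm} into Lemma \ref{second}, we get
$$
\frac32Sf\le S(S-1)\Bigl(S-2+\frac{13}5S\Bigr),
$$
which is the assertion.
\end{proof}

\section{Proof of Theorem \ref{main}}

By \eqref{const}, either $S>1$ or $\nabla h=0$. We exclude the first possibility, and then identify the hypersurface in the second.

\medskip
\noindent{\bf Part I}: \emph{If $S>1$, then $S\ge\frac{35}{24}$.}

The mean curvature does not vanish identically. Otherwise \eqref{hess} would give $h=-K$, and then $S=-\langle K,h\rangle=0$. Hence $0<\int_MH^2\rho\,dv<\infty$, and Lemmas \ref{lower} and \ref{upper} yield
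$$
4(S-1)(2-S)\le\frac4{15}(S-1)(9S-5).
$$
This says that $30-15S\le9S-5$, that is, $S\ge\frac{35}{24}$.

\medskip
\noindent{\bf Part II}: \emph{If $\nabla h=0$, then $X$ covers one of the listed hypersurfaces.}

This is well known, and the argument is brief. The rank $m$ of $h$ is constant. Since $\nabla H=0$ and $K=0$, formula \eqref{hess} gives $h=Hh^2$. So $H\lambda_i=1$ whenever $\lambda_i\neq0$, and summing over $i$ gives $H^2=m$.

The distribution $\ker h$ is parallel, and for its sections the Euclidean derivative agrees with the covariant derivative. It is therefore a fixed linear subspace $V\subset\R^{n+1}$ of dimension $n-m$. In the decomposition
$$
X=\sum_ix_ie_i-He_{n+1},
$$
the first term lies in $V$, by \eqref{first} and $\nabla H=0$. The second term is orthogonal to $V$ and has length $\sqrt m$. Hence $X$ maps $M$ into $V$ if $m=0$, and into $V\times S^m(\sqrt m)\subset V\oplus V^\perp$ if $1\le m\le n$. In either case $X$ is a local isometry from a complete manifold to a connected manifold of the same dimension, so it is a Riemannian covering. Theorem \ref{main} follows. \qed

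\begin{thebibliography}{99}

\bibitem{AL} U. Abresch and J. Langer, \emph{The normalized curve shortening flow and homothetic solutions}, J. Differential Geom. \textbf{23} (1986), 175--196.

\bibitem{CL} H.-D. Cao and H. Li, \emph{A gap theorem for self-shrinkers of the mean curvature flow in arbitrary codimension}, Calc. Var. Partial Differential Equations \textbf{46} (2013), 879--889.

\bibitem{CLW1} Q.-M. Cheng, F. Li and G. Wei, \emph{Complete self-shrinkers with scalar curvature bounded below}, arXiv:2611.14047.

\bibitem{CLW2} Q.-M. Cheng, F. Li and G. Wei, \emph{Rigidity of complete self-shrinkers}, arXiv:2611.19462.

\bibitem{CW} Q.-M. Cheng and G. Wei, \emph{A gap theorem of self-shrinkers}, Trans. Amer. Math. Soc. \textbf{367} (2015), 4895--4915; arXiv:1212.6028.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Generic mean curvature flow I; generic singularities}, Ann. of Math. \textbf{175} (2012), 755--833.

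\bibitem{DX} Q. Ding and Y. L. Xin, \emph{The rigidity theorems of self-shrinkers}, Trans. Amer. Math. Soc. \textbf{366} (2014), 5067--5085.

\bibitem{FY} Y. Fu and D. Yang, \emph{Complete self-shrinkers with constant norm of the second fundamental form in $\R^4$}, arXiv:2610.24964.

\bibitem{GZ} S. Guan and Y. Zhao, \emph{Rigidity of three-dimensional self-shrinkers with constant norm of the second fundamental form}, arXiv:2610.18947.

\bibitem{H} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem{LS} N. Q. Le and N. Sesum, \emph{Blow-up rate of the mean curvature during the mean curvature flow and a gap theorem for self-shrinkers}, Comm. Anal. Geom. \textbf{19} (2011), 633--659.

\bibitem{LZ1} F. Li and Y. Zhao, \emph{Rigidity theorems for self-shrinkers of the mean curvature flow}, arXiv:2607.04297.

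\bibitem{LZ2} F. Li and Y. Zhao, \emph{A curvature gap for complete immersed self-shrinking hypersurfaces}, arXiv:2612.46819.

\bibitem{PT1} C.-K. Peng and C.-L. Terng, \emph{Minimal hypersurfaces of spheres with constant scalar curvature}, Seminar on Minimal Submanifolds, Ann. of Math. Stud. \textbf{103}, Princeton Univ. Press, 1983, 177--198.

\bibitem{PT2} C.-K. Peng and C.-L. Terng, \emph{The scalar curvature of minimal hypersurfaces in spheres}, Math. Ann. \textbf{266} (1983), 105--113.

\bibitem{Z} Y. Zhao, \emph{A gap theorem on closed self-shrinkers of mean curvature flow}, arXiv:2503.00505.

\end{thebibliography}

\end{document}
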